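# A short proof of the gradient estimates and Liouville theorems for −Δₘu = uᵖ + M|∇u|^q

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of the four Bernstein-type theorems of Filippucci, Sun and Zheng on $-\Delta_m u=u^p+M|\nabla u|^q$. Divided by $|\nabla u|^{m-1}$, the equation becomes a formula for the mean curvature of the level sets. Differentiating this formula once, at one point, reduces each theorem to the arithmetic–geometric mean inequality for two numbers. Two of the four theorems come out stronger than before.

## 1. Results

Let $\Omega\subset\mathbb R^N$ be a domain, let $m>1$, and write $\Delta_m u=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$. We consider $C^1$ weak solutions of
$$-\Delta_m u=u^p+M|\nabla u|^q\quad\text{in }\Omega. \tag{1}$$
Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, with $\delta=\infty$ if $\Omega=\mathbb R^N$. For $p>1$ and real $n\ge0$, put
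$$q_*=\frac{mp}{p+1},\qquad \mu(n)=(p+1)(p-1)^{\frac{p-1}{p+1}}\Big(\frac{n}{4p}\Big)^{\frac p{p+1}}.$$

**Theorem 1.** *Let $N\ge1$, $p>\max\{1,m-1\}$ and $M>0$. Let $u$ be a positive solution of (1).*

*(i) If $q>q_*$, then*
$$|\nabla u|\le C(N,m,p,q)\Big(M^{-\frac{p+1}{(p+1)q-mp}}+(M\delta)^{-\frac1{q-m+1}}\Big).$$
*If $\Omega=\mathbb R^N$, the second term is absent.*

*(ii) If $q=q_*$ and $M>\mu(N-1)$, then*
$$|\nabla u|\le C(N,m,p,M)\,\delta^{-\frac{p+1}{p-m+1}}.$$

*(iii) If $\max\{m-1,m/2\}<q<q_*$ and $u^{mp-(p+1)q}\le (Np)^{-q}M^m$ in $\Omega$, then*
$$|\nabla u|\le C(N,m,p,q)\,(M\delta)^{-\frac1{q-m+1}}.$$

*In cases (ii) and (iii), no such solution exists in $\mathbb R^N$.*

**Theorem 2.** *Let $N\ge2$, $M\ge0$, $p>m-1$, $q>0$, and*
$$\max\{p,q\}<\frac{(N+3)(m-1)}{N-1}. \tag{2}$$
*There is $C=C(N,m,p,q)$ such that every positive solution of (1) satisfies*
$$\frac{|\nabla u|}{u}\le \frac C\delta,\qquad u\le C\,\delta^{-\frac m{p-m+1}}. \tag{3}$$
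*Consequently, for every $d>0$,*
$$|\nabla u^d|\le d\,C^{d+1}\,\delta^{-1-\frac{md}{p-m+1}}. \tag{4}$$
*The only nonnegative solution in $\mathbb R^N$ is $u\equiv0$.*

### Previous results

Estimates of this kind are due to Bidaut-Véron, García-Huidobro and Véron [1] for $m=2$, and to Filippucci, Sun and Zheng [3] for all $m>1$. Our statements compare with those of [3] as follows.

| In [3] | Here | Comparison |
|---|---|---|
| Theorem 1.1 | Theorem 1(i) | The statement is the same. |
| Theorem 1.2 | Theorem 1(iii) | The Liouville theorem is the same, with an explicit constant. |
| Theorem 1.4 | Theorem 1(ii) | The smallest threshold allowed in [3] is $\mu(N)$. |
| Theorem 1.9, Corollary 1.10 | Theorem 2 | In [3], (4) is proved for some $d>0$, when $m-1<q<\frac{(N+2)(m-1)}N$. |

Thus we prove at full strength both the leading theorem of [3] (Theorem 1.1) and the one with the longest proof (Theorem 1.9). Theorems 1.5–1.7 of [3], on supersolutions and isolated singularities, are independent of these and are not treated here.

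The proofs in [3] expand a Bochner inequality for the squared gradient and estimate it term by term. They conclude with a Keller–Osserman lemma taken from earlier papers. Theorem 1.9 also needs a two-parameter substitution, a differential inequality with seven coefficients, and the analysis of a discriminant.

He and Wang [5, Theorem 1.1], extending [6], proved the first estimate in (3) by Nash–Moser iteration. Their result also holds on manifolds, which we do not consider. For $M>0$, its range is (2) with a corner removed, where $p$ and $q$ are both near the upper limit. Their bound for $u$ [5, Theorem 1.4] also assumes $m<N$ and $p<N(m-1)/(N-m)$.

Han, He and Wang [4] used Nash–Moser iteration for a variant of Theorem 1(i), with a constant that depends on $\|u\|_\infty$. For $m=2$, Liang and Zhang [8] recently obtained gradient estimates by applying the maximum principle to a family of auxiliary functions. These include the first estimate in (3) for $p<\frac{N+3}{N-1}$ and $q<\frac{N+1}{N-1}$.

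### What is new

The main contribution is the proof. We never expand the nonlinearity: it enters a single computation as one positive function $S$. The result is the criterion $n\,tS_s\le S^2$ of the lemma below, which we apply to $u$ for Theorem 1 and to $\log u$ for Theorem 2. No Keller–Osserman lemma, iteration, blow-up argument or discriminant is needed.

The proof also gives the threshold $\mu(N-1)$, and both bounds (3) in the whole range (2). These go beyond the statements quoted above.

The ingredients are classical. Studying a maximum of the gradient is Bernstein's method. The logarithm and the cutoff go back to Yau and to Cheng and Yau [2]. Splitting the Hessian along the gradient to replace $N$ by $N-1$ is standard; see for example [4]. Identity (10) below is the Riccati equation for the mean curvature of a foliation, a geometric form of Bochner's formula.

We use two standard facts without proof.

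* **Regularity.** A positive $C^1$ weak solution of (1) is smooth on $\{\nabla u\ne0\}$, where the equation is locally uniformly elliptic with smooth coefficients [7, Chapter 4].
* **Strong maximum principle** [9]. If $u\in C^1(\Omega)$ is nonnegative and $-\Delta_m u$ is a nonnegative continuous function, then $u>0$ or $u\equiv0$. This is used only for the last sentence of Theorem 2.

## 2. The lemma

From now on $k=m-1$. Let $S(s,t)$ be a $C^1$ function on $J\times(0,\infty)$, where $J$ is an open interval. Given $v:\Omega\to J$, we write $t=|\nabla v|$, and we evaluate $S$ and its partial derivatives $S_s,S_t$ at $(v,|\nabla v|)$.

**Lemma.** *Let $\lambda,b,K>0$, $T\ge0$ and $n>N-1$ be real numbers. Let $v\in C^1(\Omega)$. Suppose that on the open set $\{t>T\}$ the function $v$ is $C^3$, solves*
$$-\Delta_m v=t^kS,$$
*and satisfies*
$$S\ge\lambda t^b,\qquad |tS_t|\le KS, \tag{5}$$
$$n\,tS_s\le S^2. \tag{6}$$
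*Then, with $C=C(N,m,n,b,K)$,*
$$|\nabla v|\le\max\big\{T,\ C(\lambda\delta)^{-1/b}\big\}\quad\text{in }\Omega.$$

*Proof.* **Step 1: choice of a point.** Fix $x_0$ with $t(x_0)>T$, and fix $0<R<\delta(x_0)$. Put $\rho(x)=R-|x-x_0|^2/R$, and let $y$ maximize $\rho t^b$ over $\overline B_R(x_0)$. Then
$$\rho(y)\,t(y)^b\ge R\,t(x_0)^b>0.$$
So $y$ is an interior point, and $t(y)\ge t(x_0)>T$ because $\rho\le R$.

It suffices to prove that $\rho S\le C$ at $y$. Indeed, (5) then gives $\lambda R\,t(x_0)^b\le C$, and we let $R\to\delta(x_0)$.

Put $w=\log t$ near $y$. The function $bw+\log\rho$ has a local maximum at $y$. Since $|\nabla\rho|\le2$ and $-D^2\rho=(2/R)I\le(2/\rho)I$, we get
$$|\nabla w|\le\frac{2}{b\rho},\qquad D^2w\le\frac{6}{b\rho^2}\,I\qquad\text{at }y. \tag{7}$$

**Step 2: the level sets.** Near $y$, define
$$\nu=\frac{\nabla v}{t},\qquad P=I-\nu\otimes\nu,\qquad A=\frac{P\,D^2v\,P}{t},\qquad H=\operatorname{tr}A.$$
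Thus $A$ is the second fundamental form of the level sets of $v$, and $H$ is their mean curvature. The matrix $A$ is symmetric and $A\nu=0$. Applying Cauchy–Schwarz to its other $N-1$ eigenvalues gives
$$H^2\le(N-1)|A|^2,\qquad\text{where }|A|^2=\operatorname{tr}(A^2). \tag{8}$$

Write $\partial_\nu=\nu\cdot\nabla$ and $w_\nu=\partial_\nu w$. Direct differentiation gives $D\nu=P\,D^2v/t$ and $\nabla w=D^2v\,\nu/t$. Since $P^2=P$, it follows that
$$\operatorname{div}\nu=H,\qquad \operatorname{tr}\big((D\nu)^2\big)=|A|^2,\qquad \partial_\nu\nu=P\nabla w=\nabla w-w_\nu\,\nu.$$
Now $\Delta_mv=\operatorname{div}(t^k\nu)=t^k(H+kw_\nu)$, so the equation reads
$$-H=S+kw_\nu. \tag{9}$$

Take the divergence of $\partial_\nu\nu=\nabla w-w_\nu\nu$. The left side becomes $\sum_{i,j}\partial_i(\nu_j\partial_j\nu_i)=|A|^2+\partial_\nu H$. Hence
$$|A|^2+\partial_\nu H=\Delta w-\partial_\nu(w_\nu)-Hw_\nu. \tag{10}$$
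Substitute (9) into (10), using
$$\partial_\nu S=tS_s+tS_t\,w_\nu,\qquad \partial_\nu(w_\nu)=D^2w(\nu,\nu)+|P\nabla w|^2.$$
The result is
$$|A|^2=tS_s+\operatorname{tr}\big[(P+k\,\nu\otimes\nu)D^2w\big]+(k-1)|P\nabla w|^2+kw_\nu^2+(S+tS_t)\,w_\nu. \tag{11}$$

**Step 3: evaluation at $y$.** The matrix $P+k\,\nu\otimes\nu$ is positive definite, with trace $N-1+k$. So by (7), the three middle terms on the right of (11) are at most $C/\rho^2$. By (5) and (7), the last term is at most $CS/\rho$. With (6), this gives
$$|A|^2\le\frac{S^2}{n}+C\Big(\frac S\rho+\frac1{\rho^2}\Big).$$
On the other hand, (9) and (7) give
$$H^2\ge S^2-2kS|w_\nu|\ge S^2-\frac{CS}{\rho}.$$
Inserting both bounds in (8), we obtain
$$\Big(1-\frac{N-1}{n}\Big)(\rho S)^2\le C(\rho S+1).$$
Since $n>N-1$, it follows that $\rho S\le C$ at $y$. ∎

## 3. Proof of Theorem 1

Since $q_*-k=(p-k)/(p+1)>0$, we have $q>k$ in all three cases. We apply the lemma with
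$$v=u,\qquad S(s,t)=s^pt^{-k}+Mt^{q-k}.$$
Condition (5) holds with $\lambda=M$, $b=q-k$ and $K=q$. Condition (6), multiplied by $t^{2k}$, reads
$$np\,u^{p-1}t^m\le(u^p+Mt^q)^2. \tag{12}$$
To check it, we use the weighted arithmetic–geometric mean inequality: for $X,Y>0$ and $0<\theta<1$,
$$X+Y\ \ge\ \Big(\frac X{1-\theta}\Big)^{1-\theta}\Big(\frac Y\theta\Big)^{\theta}\ \ge\ X^{1-\theta}Y^\theta. \tag{13}$$

For (i) and (ii), take $\theta=\frac{p+1}{2p}$. Then $\mu(n)^{2\theta}=np\,(1-\theta)^{2(1-\theta)}\theta^{2\theta}$ and $2\theta q_*=m$. So the first inequality in (13) gives
$$(u^p+Mt^q)^2\ \ge\ np\,u^{p-1}t^m\Big(\frac{Mt^{q-q_*}}{\mu(n)}\Big)^{2\theta}.$$
Thus (12) holds wherever $Mt^{q-q_*}\ge\mu(n)$.

**(i)** The lemma applies with $n=N$ and $T=(\mu(N)/M)^{1/(q-q_*)}$. Its conclusion gives the stated estimate, because $\frac1{q-q_*}=\frac{p+1}{(p+1)q-mp}$.

**(ii)** Define $n$ by $\mu(n)=M$. Then $n>N-1$, and the lemma applies with $T=0$. Here $\frac1b=\frac{p+1}{p-m+1}$.

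**(iii)** Take $\theta=\frac m{2q}$ in (13). By the assumed bound on $u$,
$$(u^p+Mt^q)^2\ \ge\ u^{p-1}t^m\Big(\frac{M^m}{u^{mp-(p+1)q}}\Big)^{1/q}\ \ge\ Np\,u^{p-1}t^m.$$
So the lemma applies with $n=N$ and $T=0$.

If $\Omega=\mathbb R^N$ in (ii) or (iii), the estimate gives $\nabla u\equiv0$. This is impossible, since no positive constant solves (1). ∎

## 4. Proof of Theorem 2

**The gradient bound.** Let $v=\log u$. Then $-\Delta_mv=k|\nabla v|^m-u^{-k}\Delta_mu$, so $v$ solves the equation of the lemma with
$$S=kt+F,\qquad F(s,t)=e^{(p-k)s}\,t^{-k}+Me^{(q-k)s}\,t^{q-k}.$$
Condition (5) holds with $\lambda=k$, $b=1$ and $K=m+q$. Put
$$\gamma=\max\{p,q\}-k>0,\qquad n=\frac{4k}{\gamma}.$$
Hypothesis (2) says exactly that $n>N-1$. Since $S_s\le\gamma F$, we have
$$n\,tS_s\le4\,kt\,F\le(kt+F)^2=S^2,$$
which is (6). The lemma with $T=0$ gives $|\nabla\log u|\le C/\delta$, with $C$ independent of $M$.

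**The Liouville theorem.** A positive solution in $\mathbb R^N$ would therefore be constant, which is impossible. By the strong maximum principle, the only nonnegative solution in $\mathbb R^N$ is $u\equiv0$.

**The bound for $u$.** We may now assume $\Omega\neq\mathbb R^N$. Fix $x_0\in\Omega$, and put $r=\delta(x_0)/2$, $B=B_r(x_0)$ and $U=u(x_0)$. On $B$ we have $|\nabla\log u|\le C/r$, and hence
$$e^{-C}U\le u\le e^CU,\qquad |\nabla u|\le Ce^C\,U/r.$$
Test (1) with the compactly supported Lipschitz function $\zeta=(r-|x-x_0|)_+$. Since $M\ge0$ and $|\nabla\zeta|\le1$,
$$c\,U^pr^{N+1}\le\int_Bu^p\zeta\le\int_B|\nabla u|^k\le C'\,U^kr^{N-k},$$
where $c,C'>0$ depend only on $N,m,p,q$. Thus $U^{p-k}\le(C'/c)\,r^{-m}$, which is the second bound in (3).

Finally, (4) follows from (3) and the identity $|\nabla u^d|=d\,u^d\,|\nabla u|/u$. ∎
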